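# The geometry of Hrushovski fusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrushovski's fusion combines two strongly minimal structures into a new one. We determine the geometry of the result. Up to local isomorphism it does not depend on how the construction is collapsed, and it depends on the two structures only through their geometries. For iterated fusions of algebraically closed fields, vector spaces and Hrushovski's flat sets we give a complete set of invariants: the characteristics of the fields and the division rings of the vector spaces, counted with multiplicity, together with an arity.

## 1. Introduction

Algebraic closure turns a strongly minimal set into a pregeometry. Zilber conjectured that, after adding parameters, the associated geometry is always that of a pure set, a vector space or an algebraically closed field. Hrushovski found two families of counterexamples. The *flat* sets of [14] are built from hypergraphs and interpret no infinite group. The *fusions* of [13] are built from two given strongly minimal theories, such as algebraically closed fields of different characteristics. Both constructions involve an almost arbitrary function $\mu$, and one wants to know how many geometries they really produce (see [14, §5.2] and [9]).

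Evans and Ferreira [5, 6] answered this for the first family. Up to local isomorphism the geometry is independent of $\mu$, and it is classified by the maximal arity of the language. Their analysis was continued in [4, 11, 16], always for flat geometries. For fusions, Holland [12] gave an account of the dimension theory, and Blossier, Martin-Pizarro and Wagner [2] proved that the definable groups come from the two factors. We know of no earlier determination of the isomorphism type of the geometry of a fusion, which is our subject here.

We recall the construction. Let $T_1,T_2$ be strongly minimal theories in disjoint countable languages, with the definable multiplicity property and with dimension functions $d_1,d_2$. A finite subset $A$ of a model of $T_1\cup T_2$ has *predimension*
$$\delta(A)=d_1(A)+d_2(A)-|A|.$$
Amalgamating the structures on which $\delta$ is non-negative gives the *free fusion*, an $\omega$-stable structure with a regular generic type [10]. Bounding the number of realizations of certain extensions by a function $\mu$ gives a strongly minimal *collapsed fusion* [13, 1]. In both cases the dimension of $A$ is the least predimension of a finite superset of $A$. The construction can be iterated [13, 19].

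Our main results are the following. In the first two, $T_1$ and $T_2$ are not disintegrated.

1. All collapsed fusions of $T_1$ and $T_2$ have locally isomorphic geometries. Their common localization is the geometry of the free fusion, localized at an infinite independent set of infinite codimension (Corollary 5.8).
2. This geometry depends only on the geometric equivalence classes of $T_1$ and $T_2$ (Corollary 5.8).
3. Consider iterated fusions of algebraically closed fields, vector spaces and the flat sets of [14]. Two of these have locally isomorphic geometries if and only if they have the same number of fields of each characteristic, the same number of vector spaces over each division ring, and the same arity (Theorem 6.4). Moreover, every isomorphism between the localized geometries lifts uniquely to the fields and vector spaces (Theorem 6.3).

Thus we obtain a full classification of the geometries which the two constructions produce from the structures in Zilber's conjecture. For example, the fusions of $n$ algebraically closed fields of characteristic $0$ have exactly one local isomorphism type of geometry for each $n$, and these types are distinct.

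Section 2 sets up a class of structures containing all of these examples. In Section 3 we present their geometries as quotients of the direct sum of the geometries of the factors. Section 4 defines generic quotients and proves that they are unique. In Section 5 we show that every non-degenerate structure in our class has a generic quotient as a localization. Section 6 recovers the factors from the geometry.

The main point of Section 5 is that $\mu$ never has to be examined. Any desired relation can be imposed on the geometry by localizing at a suitably free point of a line. The new parameter can then be traded for one which is already present. This last step is similar in spirit to Kirby's blurring of exponentiation [15].

Several other ingredients adapt earlier ideas. The changing lemmas, the proof of Lemma 3.4 and the use of a generic class of geometries follow [5]. Lemma 6.1 starts from Hrushovski's argument that flat sets contain no group configuration [14, §4.2], which was applied to fusions in [2]. Theorem 6.3 is modelled on the reconstruction theorem of Evans and Hrushovski [7].

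## 2. The constructions and notation

We refer to [18] for stability theory and to [17] for matroids. A pregeometry is identified with its dimension function $\rho$. We write $\mathrm{cl}_\rho$ for its closure, $\rho(X/Y)$ for the dimension of $X$ over $Y$, and $XY$ for $X\cup Y$. A *loop* is a point of dimension $0$, and two non-loops are *parallel* if they have the same closure. Deleting loops and identifying parallel points gives the associated *geometry*. The pregeometry is *disintegrated* if its geometry is *free*, that is, if every subset of the geometry is independent.

The identity $\rho(H)=\rho(X)+\rho(H/X)$ for $X\subseteq H$ gives the following observation.

$(*)$ *If $\rho_1(X/Y)\le\rho_2(X/Y)$ for all $X,Y\subseteq H$, and $\rho_2(H)\le\rho_1(H)<\infty$, then $\rho_1=\rho_2$ on $H$.*

All languages and structures are countable, and strongly minimal structures have infinite dimension. If $M$ carries a pregeometry, $G(M)$ denotes its geometry and $G_W(M)$ the geometry of its localization at $W$. Two geometries are *locally isomorphic* if they have isomorphic localizations at finite sets. They are *geometrically equivalent* if they have isomorphic localizations at sets of infinite codimension.

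In a strongly minimal structure $D$, all closed sets $W$ of infinite dimension and codimension are conjugate, and we write $G^\infty(D)$ for $G_W(D)$. So $D$ and $D'$ are geometrically equivalent exactly when $G^\infty(D)\cong G^\infty(D')$.

**Definition 2.1.** Let $M$ be a structure with strongly minimal reducts $D_1,\dots,D_m$, where $m\ge0$. Let $D_0$ be the underlying pure set and $d_i$ the dimension function of $D_i$. Let $(R_j)$ be a countable list of $\emptyset$-definable sets, each consisting of tuples of a fixed length or of sets of a fixed size. Repetitions in the list are allowed. For finite $A$, let $r(A)$ be the number of pairs $(j,\bar a)$ with $\bar a\in R_j$ and $\bar a\subseteq A$, and put
$$\delta(A)=|A|-\sum_{i=1}^m\bigl(|A|-d_i(A)\bigr)-r(A).$$
Suppose that $\delta\ge0$. Then $d(A)=\min\{\delta(B):B\supseteq A\text{ finite}\}$ is a dimension function, whose closure we denote by $\mathrm{cl}$. We call $M$ a *Hrushovski structure* with *factors* $D_1,\dots,D_m$ if the following hold.

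- **(H1)** $M$ has infinite dimension, and for finite $A$ any two elements outside $\mathrm{cl}(A)$ are conjugate under $\mathrm{Aut}(M/A)$.
- **(H2)** If $b\in\mathrm{cl}(\bar a)$, then $(b,\bar a)$ satisfies a formula all of whose solutions $(b',\bar a')$ have $b'\in\mathrm{cl}(\bar a')$.

The *arity* of $M$ is the least $k\in\{2,3,\dots,\infty\}$ such that $d(\bar a)\le k-1$ for all $j$ and all $\bar a\in R_j$.

**Remark 2.2.** Both axioms hold if $M$ is strongly minimal and $\mathrm{cl}=\mathrm{acl}$. By Hrushovski's theorems, this covers the sets of [14], with $m=0$, and the collapsed fusions, with $m=2$ and no $R_j$. It also covers any strongly minimal structure, taken as its own only factor.

The axioms also hold if $M$ is saturated and stable and there is a stationary type $p$ such that, for each finite $A$, the realizations of $p|A$ are the elements outside $\mathrm{cl}(A)$. Here (H2) follows from definability of $p$. This covers the free fusion and the uncollapsed structures of [5] in finite languages.

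**Lemma 2.3.** *Let $M$ be a collapsed fusion of two strongly minimal Hrushovski structures $N$ and $N'$. Then $M$ is a Hrushovski structure whose factors are those of $N$ together with those of $N'$. Its arity is the larger of their arities.*

*Proof.* The combined lists of factors and relations give the predimension $\delta^*(Y)=\delta_N(Y)+\delta_{N'}(Y)-|Y|$. This is at least $\delta(Y)=d_N(Y)+d_{N'}(Y)-|Y|$.

Conversely, choose $Y_1,Y_2\supseteq Y$ with $\delta_N(Y_1)=d_N(Y)$ and $\delta_{N'}(Y_2)=d_{N'}(Y)$. Adding a point raises a predimension by at most one, so
$$\delta^*(Y_1Y_2)\le d_N(Y)+d_{N'}(Y)-|Y_1\cap Y_2|\le\delta(Y).$$
Hence $\delta^*$ and $\delta$ define the same $d$.

Finally, $d\le d_N$. Any tuple can be moved by an automorphism of $N$ so that a $d_N$-basis of it becomes $d$-independent, and then its two dimensions agree. The same holds for $N'$, which gives the statement on arity. ∎

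**Definition 2.4.** A Hrushovski structure is *proper* if $d$ is not disintegrated and $d\ne d_i(\,\cdot\,/\mathrm{cl}(\emptyset))$ for every $i$.

A closed set $Z\subseteq M$ is *large* if every formula $\varphi(x,\bar b)$ over $M$ with a solution outside $\mathrm{cl}(\bar b)$ has a solution in $Z$.

So the geometry of a structure which is not proper is free, or is a localization of the geometry of one factor. By (H1), closed sets of infinite dimension are large. If $M$ is strongly minimal, every infinite closed set is large. Large sets are elementary substructures, by the Tarski–Vaught test.

## 3. Changing the presentation

Let $(P,\rho)$ be a pregeometry. A *family* is an indexed collection $E$ of finite subsets of $P$, called *edges*. A set may occur more than once, and unions of families are taken with multiplicity. We write $E[X]$ for the family of edges contained in $X$.

We call $E$ a *presentation* over $\rho$ if $\rho(\bigcup S)\ge|S|$ for every finite $S\subseteq E$. By the usual submodularity argument,
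$$\rho^E(X)=\min_{S\subseteq E\text{ finite}}\Bigl(\rho\bigl(X\cup\textstyle\bigcup S\bigr)-|S|\Bigr)$$
is then a dimension function. We denote it by $d$ when $E$ is understood. In matroid terms, one places a generic point on the flat spanned by each edge and contracts these points.

The presentation is *reduced* if $\rho(\bigcup S)>|S|$ for all non-empty finite $S$. Equivalently, $d(e)\ge1$ for every edge $e$; equivalently, $d$ and $\rho$ have the same loops. A set $A$ of finite $\rho$-dimension is *strong* if $d(A)=\rho(A)-|E[A]|$.

**Lemma 3.1.** *Let $E$ be a presentation.*

1. *We have $d(X/Y)\le\rho(X/Y)$. If $E=E_1\cup E_2$, then $d=(\rho^{E_1})^{E_2}$. In particular, closures can only grow when edges are added.*
2. *Let $e\in E$ and $d^-=\rho^{E-e}$. Then $d(X)=d^-(X)-1$ if $e\subseteq\mathrm{cl}_{d^-}(X)$, and $d(X)=d^-(X)$ otherwise.*
3. *Every finite $X$ lies in a finite strong subset of $\mathrm{cl}_d(X)$. If $F$ is $d$-closed, then $d=\rho^{E[F]}$ on $F$.*
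4. *Let $A$ be strong. Then $\rho(\bigcup S/A)\ge|S|$ for finite $S\subseteq E\setminus E[A]$, and $d=\rho^{E[A]}$ on $A$. The set $\mathrm{cl}_\rho(A)$ is strong, and so is $A\cap F$ for every $d$-closed $F$.*

*Proof.* Parts 1 and 2 are immediate from the definition. If $S$ attains the minimum for $X$, then $X\cup\bigcup S$ is strong and has the same $d$-dimension as $X$. This gives part 3.

The inequality in part 4 follows from $d(A)\le\rho(A\cup\bigcup S)-|E[A]|-|S|$. By submodularity it shows that edges outside $E[A]$ do not lower the minimum for subsets of $A$. The minimum for $A\cap F$ is therefore attained by edges lying in both $A$ and $F$, so $A\cap F$ is strong. Passing from $A$ to $\mathrm{cl}_\rho(A)$ changes neither $\rho$ nor $d$, and loses no edges. ∎

**Lemma 3.2 (First Changing Lemma).** *Let $S,S'$ be presentations whose edges lie in $F\subseteq P$. If $\rho^S=\rho^{S'}$ on $F$, then $\rho^S=\rho^{S'}$ on $P$. So $S$ may be replaced by $S'$ in any presentation containing it, without changing $d$.*

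*Proof.* It suffices to show that
$$\rho^S(X)=\min\{\rho(X/Y)+\rho^S(Y):Y\subseteq F\text{ finite}\}.$$
The inequality $\le$ follows from Lemma 3.1(1). If $T\subseteq S$ attains the minimum for $X$, then $Y=\bigcup T$ gives $\rho(X/Y)+\rho^S(Y)\le\rho(XY)-|T|=\rho^S(X)$. ∎

A *change* of $E$ is a presentation $E'$ obtained by replacing a finite subfamily $S$ by a finite family $S'$ with $\rho^S=\rho^{S'}$. Necessarily $|S|=|S'|$. If a finite strong set $C$ contains all edges of $S$ and $S'$, then $C$ is also strong for $E'$, and $\rho^{E[C]}=\rho^{E'[C]}$. A change of a change is a change.

By Lemma 3.1(2), the following is a change: replace an edge $e$ by a finite set having the same $\rho^T$-closure as $e$, for some finite $T\subseteq E-e$.

**Lemma 3.3 (Second Changing Lemma).** *Let $E$ be reduced and $S\subseteq E$ finite. Suppose that $\rho^S(uv)=2$ and $d(uv)=1$. Then there are a finite $T$ with $S\subseteq T\subseteq E$ and an edge $f\in E\setminus T$ such that $f$ and $\{u,v\}$ have the same $\rho^T$-closure. In particular, some change of $E$ contains $S$ and the edge $\{u,v\}$.*

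*Proof.* Choose a minimal finite $U$ with $S\subseteq U\subseteq E$ and $\rho^U(uv)=1$. Take $f\in U\setminus S$ and put $T=U-f$. Then $\rho^T(uv)=2$. By Lemma 3.1(2), $f$ lies in the $\rho^T$-closure of $uv$, and $\rho^T(f)=\rho^U(f)+1\ge2$. ∎

**Lemma 3.4.** *Suppose that $\rho^E=\rho^{E'}=d$. Then every $e\in E$ lies in the $d$-closure of some edge of $E'$. In particular, the supremum of the $d$-dimensions of the edges is the same for $E$ and $E'$.*

*Proof.* Suppose that $e$ is a counterexample. Choose a finite $S'\subseteq E'$ with $d(e)=\rho(e\cup\bigcup S')-|S'|$, and let $F_1,\dots,F_n$ be the $d$-closures of its edges. Starting from $E$, replace the edges contained in $F_j$ by $E'[F_j]$, for $j=1,\dots,n$ in turn. By Lemmas 3.1(3) and 3.2, each step gives a presentation of $d$. The last one contains $S'$ and also $e$, so $d(e)\le\rho(e\cup\bigcup S')-|S'|-1$. This is a contradiction. ∎

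We now attach presentations to a Hrushovski structure $M$. Let $I=\{0,\dots,m\}$ and $P=M\times I$. We call $M\times\{i\}$ the *sort* $i$, and for $X\subseteq P$ we put $X_i=\{x:(x,i)\in X\}$. The family $E$ has two kinds of edges:

- an edge $\{(x,0),(x,i)\}$ for each $x\in M$ and $1\le i\le m$;
- an edge $\{(a,0):a\in\bar a\}$ for each pair $(j,\bar a)$ with $\bar a\in R_j$.

For $W\subseteq M$, let $E_W$ consist of the edges not contained in $W\times I$, and put
$$\rho_W(X)=\sum_{i\in I}d_i(X_i/W),\qquad d_W(X)=d\Bigl(\bigcup_{i\in I}X_i\Big/W\Bigr).$$
We omit the subscript when $W=\emptyset$. The geometry of $d_W$ is $G_W(M)$. When computing $d_W$ we do not distinguish an element of $M$ from its copies in $P$.

**Lemma 3.5.** *We have $\rho^E=d$. If $W$ is closed, then $E_W$ is a reduced presentation over $\rho_W$, and $\rho_W^{E_W}=d_W$.*

*Proof.* Let $X\subseteq P$ be finite, with underlying set $A\subseteq M$. Enlarge $X$ to $A\times I$ one point at a time, adding the points of sort $0$ first. Each step raises $\rho$ by at most one and adds an edge. As $\rho(A\times I)-|E[A\times I]|=\delta(A)$, we obtain $\rho^E=d$.

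Let $V$ range over the finite strong subsets of $W\times I$, which exhaust it. For finite $S\subseteq E_W$ we have $d(X/V)\le\rho(X\cup\bigcup S/V)-|S|$. Letting $V$ grow gives $d_W(X)\le\rho_W(X\cup\bigcup S)-|S|$.

Conversely, take $V$ with $d(X/V)=d_W(X)$ and a finite strong $A$ with $XV\subseteq A\subseteq\mathrm{cl}_d(XV)$. The set $V'=A\cap(W\times I)$ is strong, so
$$d_W(X)=d(A)-d(V')=\rho(A/V')-|E_W[A]|\ge\rho_W(A)-|E_W[A]|.$$
This proves the equality. Every edge of $E_W$ has positive $d_W$-dimension, so $E_W$ is reduced. ∎

We say *strong over $W$* for strong with respect to $\rho_W$ and $E_W$.

**Lemma 3.6.** *If $k\ge3$, or at least two factors are not disintegrated, then $M$ is proper. If $M$ is proper, then $k\ge3$ or some factor is not disintegrated.*

*Proof.* Put $Z=\mathrm{cl}(\emptyset)$. Suppose that $D_i$ is not disintegrated. Move a circuit of $D_i$ with at least three elements so that a $d_i$-basis of it is $d$-independent. By $(*)$ it becomes a circuit for $d$ and for $d_i(\,\cdot\,/Z)$. So neither of these is disintegrated.

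Suppose that all factors are disintegrated. Let $A$ be finite and strong over $Z$, meeting $n$ points of $G(M)$. Then $\rho_Z$ is additive over these points, and the part of $A$ in the closure of each point is strong. So $d(A)$ equals $n$ minus the number of edges in $A$ of dimension at least $2$. Thus $d$ is disintegrated if and only if $k=2$.

Finally, let $X\subseteq M\setminus Z$ and $V\subseteq Z$ be finite. Lemma 3.5, applied to $XV\times I$, gives
$$d(X)\le d_i(X/Z)-\sum_{j\ne i}\bigl(|X|-d_j(X/Z)\bigr)-\bigl(r(XV)-r(V)\bigr).$$
So if $d=d_i(\,\cdot\,/Z)$, then $k=2$ and all the other factors are disintegrated. ∎

## 4. A generic presentation

In this section $(Q,\rho)$ is a direct sum of finitely many geometries of the form $G^\infty(D)$, and $2\le k\le\infty$.

**Definition 4.1.** A reduced presentation $E$ over $Q$ is *$k$-generic* if $d(e)\le k-1$ for all $e\in E$ and the following extension property holds.

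**(EP)** Let $A\subseteq B\subseteq Q$ be finite, with $A$ strong. Let $S$ be a finite reduced presentation whose edges are subsets of $B$ of size at most $k$, such that $\rho(\bigcup T/A)\ge|T|$ for all $T\subseteq S$. Then there is an automorphism $\sigma$ of $Q$, fixing $A$ pointwise, such that some change of $E$ contains $E[A]\cup\sigma S$, and
$$d(\sigma B/A)=\rho(B/A)-|S|.$$

The hypotheses of (EP) imply that $E[A]\cup S$ is reduced. The conclusion implies that $\sigma B$ is strong for the change, and that its edges there are exactly $E[A]\cup\sigma S$.

**Lemma 4.2 (Third Changing Lemma).** *A change $E'$ of a $k$-generic presentation $E$ is $k$-generic.*

*Proof.* The bound on edges follows from Lemma 3.4. Let $A,B,S$ be as in (EP) for $E'$. Choose a finite $C\supseteq A$ which is strong for $E$ and contains the edges involved in the change. Moving $B$ by an automorphism over $A$, we may assume that $B$ is $\rho$-independent from $C$ over $A$.

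Apply (EP) for $E$ to $C\subseteq BC$ and $S$. We obtain $\sigma$ fixing $C$ and a change containing $E[C]\cup\sigma S$. Replacing $E[C]$ by $E'[C]$ gives a change containing $E'[A]\cup\sigma S$. As $A$ is strong for $E'$,
$$\rho(B/A)-|S|=d(\sigma B/C)\le d(\sigma B/A)\le\rho(B/A)-|S|.\qquad∎$$

**Theorem 4.3.** *The dimension functions of any two $k$-generic presentations over $Q$ are conjugate under $\mathrm{Aut}(Q)$.*

*Proof.* Consider the maps $\tau|A$, where $\tau\in\mathrm{Aut}(Q)$ and $A$ is finite, for which the two presentations have changes $E_1,E_2$ with the following properties: $A$ is strong for $E_1$, $\tau A$ is strong for $E_2$, and $\tau(E_1[A])=E_2[\tau A]$. The empty map is one of these. By Lemma 3.1(4), each such map carries the first dimension function to the second. It suffices to show that they form a back-and-forth system.

Given $x\in Q$, take a finite $B\supseteq Ax$ which is strong for $E_1$, and put $S=E_1[B]\setminus E_1[A]$. Replace each $e\in S$ in turn by a basis of $e$ for $\rho^{E_1[B]-e}$. This is a change, and the new edge has size $\rho^{E_1}(e)+1\le k$. The sets $A$ and $B$ remain strong, and $E_1[A]$ is unaffected.

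By Lemmas 3.1(4) and 4.2, we may apply (EP) for $E_2$ to $\tau A$, $\tau B$ and $\tau S$. If $\sigma$ is the resulting automorphism, then $\sigma\tau|B$ belongs to the system and extends $\tau|A$. The other direction is symmetric. ∎

## 5. The local isomorphism type

Throughout this section $M$ is a proper Hrushovski structure of arity $k$. We first show that each point of its geometry is infinite-dimensional in every factor.

**Lemma 5.1.** *Let $i\in I$.*

1. *If $W$ is closed of infinite dimension and $u\notin W$, then $d_i(\mathrm{cl}(Wu)/W)$ is infinite.*
2. *If $Z$ is large, then $d_i(Z)$ is infinite.*

*Proof.* There are a finite-dimensional closed set $V$ and elements $a\notin V$ and $b\in\mathrm{cl}(Va)$ with $d_i(ab/V)=2$. Otherwise, by induction on $|X|$, every $\mathrm{cl}(X)$ would be the algebraic closure of $X\cup\mathrm{cl}(\emptyset)$ in $D_i$, contrary to properness.

Let $Y=\{(a,i),(b,i)\}$. Take a finite $H\supseteq Y$, strong over $V$, with $d_V(H)=1$, and put $n=|E_V[H]|$. Then $\rho_V(H/Y)=n-1$. Choose a finite tuple $\bar v$ spanning $V$ with $\rho_{\bar v}(H/Y)=n-1$. As $d$ is not disintegrated, we may also fix a triple which is dependent but pairwise independent over some finite $\bar w$.

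(1) By (H1) we may assume that $\bar v,\bar w\subseteq W$. Take $c_1,\dots,c_N\in W$ independent over $\bar v\bar w$. Choose $u_l$ such that $(u,c_l,u_l)$ is conjugate over $\bar w$ to the fixed triple. Then $u_l\in\mathrm{cl}(Wu)\setminus W$, and $u_1,\dots,u_N$ are independent over $\bar v\bar w$.

Let $H_l,Y_l$ be the images of $H,Y$ under an automorphism which fixes $\bar v$ and takes $a$ to $u_l$. Each of the $n$ image edges spans $\mathrm{cl}(\bar vu_l)$ over $\bar v$. So we have $Nn$ distinct edges, all in $E_W$, and
$$0\le\rho_W\Bigl(\bigcup_lH_l\Bigr)-Nn\le\rho_W\Bigl(\bigcup_lY_l\Bigr)+N(n-1)-Nn.$$
Hence $d_i(\mathrm{cl}(Wu)/W)\ge N$.

(2) In the configuration just built, a single formula witnesses the $Nn$ distinct edges and the inequalities $\rho_{\bar v}(H_l/Y_l)\le n-1$. As $Z\prec M$, this formula has a solution in $Z$. Counting as before, now with $\rho$ and $E$, gives $0\le(m+1)|\bar v|+d_i(Z)-N$. Since $N$ is arbitrary, $d_i(Z)$ is infinite. ∎

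In the next three lemmas, $W$ is a closed set of infinite dimension.

**Lemma 5.2.** *If $F\supseteq W$ is closed of finite dimension $n$ over $W$, and $2\le n\le k-1$, then infinitely many edges span $F$ over $W$.*

*Proof.* Some $\bar a\in R_j$ has dimension $s\ge n$. Take a basis $u_1,\dots,u_n$ of $F$ over $W$ and independent elements $u_{n+1},\dots,u_s$ of $W$. By (H1) we can move a basis of $\bar a$ to $u_1,\dots,u_s$. This gives a spanning edge through $u_1$. Here $u_1$ can be any element of $F\setminus W$, which is infinite by Lemma 5.1. ∎

**Lemma 5.3.** *Let $C\subseteq P$ be finite and let $u_1,u_2\in M$ be independent over $W$. There is $t\in\mathrm{cl}(Wu_1u_2)\setminus W$ such that, for $W'=\mathrm{cl}(Wt)$, we have $\rho_{W'}=\rho_W$ on $C$.*

*Proof.* Enlarge $C$ so that it is strong over $W$ and contains all copies of $u_1$ and $u_2$. For an edge $f\in E_W\setminus E_W[C]$, write $d^-=\rho_W^{E_W-f}$ and let $\mathrm{cl}^-$ be its closure. As $C$ is strong, $d^-(C)=d_W(C)$. So $f\not\subseteq\mathrm{cl}^-(C)$ by Lemma 3.1(2).

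*Claim.* There are such an edge $f$ and a point $t\in P$ in the $d_W$-closure of $u_1u_2$ such that $t\notin\mathrm{cl}^-(C)$ and $f$ is not in the $d_W$-closure of $t$.

Suppose that $k\ge3$. By Lemma 5.2 we can choose $f\notin E_W[C]$ spanning $\mathrm{cl}(Wu_1u_2)$ over $W$. Any $t\in f\setminus\mathrm{cl}^-(C)$ will do.

Suppose that $k=2$. By Lemma 3.6, some $D_i$ is not disintegrated. Regard $u_1,u_2$ as points of sort $i$. By Lemma 5.1 there is a point $v$ of sort $i$ which is $d_W$-parallel to $u_1$ and has $\rho_W(v/C)=1$. The points $u_1,v$ are independent for $\rho_W^{E_W[C]}$. So Lemma 3.3 gives an edge $f\notin E_W[C]$ with $\mathrm{cl}^-(f)=\mathrm{cl}^-(u_1v)$. It follows that $v\notin\mathrm{cl}^-(C)$.

Since $W$ has infinite $d_i$-dimension, there is $t$ of sort $i$ such that $v,u_2,t$ are dependent but pairwise independent for $\rho_W$. As $v\in\mathrm{cl}^-(tu_2)$, we have $t\notin\mathrm{cl}^-(C)$. Also $d_W(tv)=2$, while $f$ has the same $d_W$-closure as $v$. This proves the claim.

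Now let $T\subseteq W'\times I$ be finite and strong over $W$, with $t\in T$. Then $f\not\subseteq\mathrm{cl}^-(T)$, so $d^-(T)=d_W(T)=1$. As $t\notin\mathrm{cl}^-(C)$, the sets $C$ and $T$ have no common non-loop, and hence no common edge. Therefore
$$\rho_W(CT)\ge d^-(CT)+|E_W[C]|+|E_W[T]|=\rho_W(C)+\rho_W(T).$$
Such sets $T$ exhaust $W'\times I$. So $\rho_{W'}(C)=\rho_W(C)$, and $(*)$ applies. ∎

The next lemma imposes a prescribed edge by localizing at one point.

**Lemma 5.4.** *Let $C$ be finite and strong over $W$, and let $e\subseteq C$ satisfy $2\le d_W(e)\le k$. There is a closed $W'\supseteq W$ with $d(W'/W)=1$ such that $\rho_{W'}=\rho_W$ on $C$ and some change of $E_{W'}$ contains $E_W[C]\cup\{e\}$.*

*Proof.* Let $u_1,\dots,u_n$ be a $d_W$-basis of $e$. It has the same closure as $e$ for $\rho_W^{E_W[C]}$, by Lemma 3.1(4).

Suppose that $n=2$, and take $W'$ from Lemma 5.3. Since $\rho_{W'}=\rho_W$ on $C$, we have $E_W[C]\subseteq E_{W'}$, and $u_1,u_2$ are independent for $\rho_{W'}^{E_W[C]}$. But $d_{W'}(u_1u_2)=1$. By Lemma 3.3, some change of $E_{W'}$ contains $E_W[C]$ and $\{u_1,u_2\}$. The last edge may be replaced by $e$.

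Suppose that $n\ge3$. By Lemma 5.2 there is an edge $f\notin E_W[C]$ spanning $\mathrm{cl}(Wu_1\dots u_{n-1})$ over $W$. Take a finite $C_1\supseteq Cf$ which is strong over $W$, and put $S=E_W[C_1]-f$. By Lemma 3.1(2) and (4),
$$\rho_W^S(f)=\rho_W^S(fu_1\dots u_{n-1})=n.$$
So there is $y\in f$ such that $\{u_1,\dots,u_{n-1},y\}$ has the same $\rho_W^S$-closure as $f$. This point $y$ is not a loop, so $d_W(yu_n)=2$.

Apply the case $n=2$ to $C_1$ and $g=\{y,u_n\}$. We obtain $W'$, with $\rho_{W'}=\rho_W$ on $C_1$, and a change of $E_{W'}$ containing $S\cup\{f,g\}$. For $\rho_{W'}^{S\cup\{g\}}$ the points $y$ and $u_n$ are parallel. Hence $f$, $\{u_1,\dots,u_n\}$ and $e$ all have the same closure for this function. So $f$ may be replaced by $e$. ∎

It remains to remove the extra parameters.

**Lemma 5.5 (Specialization).** *Let $Z\subseteq W$ be closed sets, with $Z$ large. Let $A\subseteq H\subseteq P$ be finite, with $H$ strong over $W$ and $d_W(A)=d_Z(A)$. Let $\bar h$ list the elements of $M$ underlying $H$, and let $\varphi$ be a formula over $Z$ which holds of $\bar h$.*

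*Then $\varphi$ has a solution $\bar h'$, with distinct entries, such that the induced sort-preserving map $X\mapsto X'$ fixes $A$ pointwise, sends $E_W[H]$ into $E_Z$, and satisfies*
$$d_Z(X')=d_W(X),\qquad\rho_Z(X')=\rho_W(X)\qquad(X\subseteq H).$$

*Proof.* Adding to $A$ a $d_W$-basis of $H$ over $A$, we may assume that $d_W(H)=d_W(A)$. Let $\bar a$ list the elements underlying $A$. Choose a finite $\bar w\subseteq W$ such that $d_{\bar w}=d_W$ and $\rho_{\bar w}=\rho_W$ on $H$.

By (H2) and strong minimality of the factors, $(\bar h,\bar w)$ satisfies a formula $\psi$ over $Z$ whose solutions $(\bar h',\bar w')$ have the following properties:

- $\bar h'$ satisfies $\varphi$ and has distinct entries;
- the edges of $E_W[H]$ are sent to edges;
- $d_{\bar w'}(X'/Y')\le d_W(X/Y)$ and $\rho_{\bar w'}(X'/Y')\le\rho_W(X/Y)$ for all $X,Y\subseteq H$.

Let $t_1,\dots,t_n$ be a basis of $\bar w$ over $Z$. Since $d_W(A)=d_Z(A)$, it is independent over $Z\bar a$. Take $\bar z\subseteq Z$ with $\bar w\subseteq\mathrm{cl}(\bar z\bar t)$, and a formula $\theta(\bar w,\bar z,\bar t)$ witnessing this as in (H2).

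Let $\chi(\bar t)$ be the formula over $Z\bar a$ saying that $\psi\wedge\theta$ has a solution $(\bar h',\bar w')$ which keeps $\bar a$ fixed. As $Z$ is large, we can replace $t_n,\dots,t_1$ one after another by elements of $Z$, keeping $\chi$ true. This gives a solution of $\psi$ which fixes $\bar a$ and has $\bar w'\subseteq Z$.

Now $d_Z(H')\ge d_Z(A)=d_W(H)$. So $(*)$ gives $d_Z(X')=d_W(X)$ for all $X\subseteq H$. In particular, the images of the edges of $E_W[H]$ have positive $d_Z$-dimension and lie in $E_Z$. Hence
$$\rho_Z(H')\ge d_Z(H')+|E_W[H]|=\rho_W(H),$$
and a second application of $(*)$ finishes the proof. ∎

**Theorem 5.6.** *Let $Z$ be a large set of infinite codimension. Then the geometry $Q$ of $(P,\rho_Z)$ is isomorphic to $\bigoplus_{i=0}^mG^\infty(D_i)$, and $E_Z$ induces a $k$-generic presentation over $Q$.*

*Proof.* The first statement follows from Lemma 5.1(2). The edges have $d_Z$-dimension at most $k-1$, so we need only verify (EP). A finite strong subset of $Q$ is the image of a finite strong subset of $P$ with the same edges, so we may work in $P$. Any choice of automorphisms of the $D_i$ over $Z$, one for each sort, induces an automorphism of $Q$.

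Let $A$, $B$ and $S=\{e_1,\dots,e_s\}$ be as in (EP), and put $S_j=E_Z[A]\cup\{e_1,\dots,e_j\}$.

*Step 1: placing $B$ generically.* For each $i$, choose a $d_i$-basis of $B_i$ over $ZA_i$. Using automorphisms of the $D_i$ over $ZA_i$, we may assume that these bases together are $d_Z$-independent over $A$. Then $d_Z(B)=\rho_Z(B)-|S_0|$.

Let $W_0\supseteq Z$ be closed of infinite dimension, with $d_{W_0}(B)=d_Z(B)$. Then $S_0\subseteq E_{W_0}$, so $\rho_{W_0}(B)\ge d_{W_0}(B)+|S_0|=\rho_Z(B)$. Thus $\rho_{W_0}=\rho_Z$ on $B$.

*Step 2: imposing the edges.* We construct closed sets $W_0\subseteq\dots\subseteq W_s$ such that $d(W_j/W_0)=j$, $\rho_{W_j}=\rho_Z$ on $B$, and some change $E_j$ of $E_{W_j}$ contains $S_j$. These conditions give
$$\rho_Z(B)-|S_j|=d_{W_0}(B)-j\le d_{W_j}(B)\le\rho_Z(B)-|S_j|.$$
So $B$ is strong for $E_j$, with $E_j[B]=S_j$, and $d_{W_j}=\rho_Z^{S_j}$ on $B$.

Suppose that $W_j$ has been found and $j<s$. Since $S_{j+1}$ is reduced and $|e_{j+1}|\le k$, we have $2\le d_{W_j}(e_{j+1})\le k$. Take a finite $C\supseteq B$ which is strong over $W_j$ and contains the edges involved in the change $E_j$. Lemma 5.4 gives $W_{j+1}$ and a change of $E_{W_{j+1}}$ containing $E_{W_j}[C]\cup\{e_{j+1}\}$.

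As $\rho_{W_{j+1}}=\rho_{W_j}$ on $C$, Lemma 3.2 allows us to replace $E_{W_j}[C]$ by $E_j[C]$. The result contains $S_{j+1}$, as required.

*Step 3: returning to $Z$.* Put $W=W_s$. We have $d_W=\rho_Z^{S_s}$ on $B$, so the hypothesis on $S$ gives
$$d_W(A)=d_Z(A),\qquad d_W(B/A)=\rho_Z(B/A)-|S|.$$
Take a finite $H\supseteq B$ which is strong over $W$ and contains the edges involved in the change $E_s$. For each $i$, choose a formula of least Morley rank and degree in the type of $B_i$ over $ZA_i$ in $D_i$. Apply Lemma 5.5 with $\varphi$ the conjunction of these formulas.

The image $B_i'$ satisfies the chosen formula and has the same $d_i$-dimension over $ZA_i$ as $B_i$. So the two have the same type over $ZA_i$ in $D_i$. As $Z$ has infinite codimension, the map $B\to B'$ is induced by automorphisms of the $D_i$ over $ZA_i$.

The families $E_W[H]$ and $E_s[H]$ define the same function on $H$. Hence their images define the same function on $H'$, over $\rho_Z$. The first image is contained in $E_Z$. Replacing it by the second gives, by Lemma 3.2, a change of $E_Z$ which contains $E_Z[A]\cup S'$. Finally, $d_Z(B'/A)=d_W(B/A)=\rho_Z(B/A)-|S|$. ∎

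**Theorem 5.7.** *Let $M$ and $M'$ be proper Hrushovski structures of the same arity. Suppose that there is a bijection between their non-disintegrated factors under which corresponding factors are geometrically equivalent. Then*
$$G_Z(M)\cong G_{Z'}(M')$$
*for all large sets $Z\subseteq M$ and $Z'\subseteq M'$ of infinite codimension.*

*If $M$ and $M'$ are strongly minimal, then $G(M)$ and $G(M')$ are locally isomorphic. They are isomorphic if $\mathrm{acl}(\emptyset)$ is infinite in both structures.*

*Proof.* The disintegrated summands in Theorem 5.6 include the one with $i=0$, so together they form a countably infinite free geometry. The two direct sums are therefore isomorphic, and Theorem 4.3 gives the first statement.

For the rest, it suffices to show that a proper strongly minimal $M$ has a finite subset with infinite algebraic closure. If not, $M$ is $\aleph_0$-categorical. By the theorem of Zilber and Cherlin (see [18, Chapter 2]), its geometry is then free, or affine or projective over a finite field. So the lines of $G_W(M)$ are finite for every closed $W$. But when $W$ has infinite dimension, Lemma 5.3 gives a point on any line outside any given finite set of points. ∎

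By Lemma 3.6, a fusion of two non-disintegrated structures is proper. So we obtain the following.

**Corollary 5.8.** *Let $T_1,T_2$ be non-disintegrated strongly minimal theories with the definable multiplicity property.*

1. *All collapsed fusions of $T_1$ and $T_2$ have locally isomorphic geometries.*
2. *Each of these geometries has a localization at a finite set which is isomorphic to $G_W(N)$. Here $N$ is the saturated free fusion, and $W$ is any closed set of infinite dimension and codimension.*
3. *The local isomorphism type is unchanged if $T_1,T_2$ are replaced by geometrically equivalent theories with the definable multiplicity property.*

The case $m=0$ of Theorem 5.7 gives another proof of the local isomorphisms between strongly minimal geometries found in [6].

## 6. Geometries and different factors

Call a strongly minimal structure *classical* if it is disintegrated, or is geometrically equivalent to a vector space or to an algebraically closed field. In the last two cases $G^\infty$ is a projective geometry, or the geometry of algebraic dependence in an extension $K/K_0$ of algebraically closed fields.

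We work in the following setting. Let $Q=Q_0\oplus Q_1$, where $Q_0$ is free and $Q_1$ is a direct sum of finitely many geometries of these two kinds. Let $E$ be a reduced presentation over $Q$ for which each summand of $Q_1$ has infinite $d$-dimension. Let $G$ be the geometry of $d$, and $\pi:Q\to G$ the natural map.

The geometry $Q$ has *weak canonical bases* (compare [3] and [4, §6]). This means that if $B_1,B_2\subseteq B$ are closed and $\rho(X/B_1)=\rho(X/B_2)=\rho(X/B)$, then $\rho(X/B_1\cap B_2)=\rho(X/B)$. The property can be checked in each summand. There it follows from modularity, or from the existence of a smallest field of definition for a variety.

A *triple* in a geometry will mean three distinct collinear points. A *lift* of a triple of $G$ is a triple of $Q$ which $\pi$ maps onto it. A *quadrilateral* consists of six distinct points $a,b,c,x,y,z$ spanning a plane, such that $abc$, $axy$, $bxz$ and $cyz$ are triples on four distinct lines.

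To find lifts we use a counting function. Let $A$ be a strong $\rho$-closed set of finite dimension. For $X\subseteq G$ put $A_X=A\cap\pi^{-1}(X)$. For finite $X\subseteq\pi(A)$ define
$$\nu(X)=\sum_{p\in X}\rho(A_p)-\rho(A_X).$$
Each $A_p$ is strong, so it contains $\rho(A_p)-1$ edges. Different points have no edge in common. Counting these edges gives
$$0\le\nu(X)\le|X|-d(X).\tag{1}$$
Submodularity of $\rho$ shows that $\nu$ is supermodular, and that for $p\notin X$,
$$\rho\bigl(A_p\cap\mathrm{cl}_\rho(A_X)\bigr)\le\rho(A_p)-\rho(A_p/A_X)=\nu(Xp)-\nu(X).\tag{2}$$
We always choose $A$ to contain the finitely many points under discussion.

**Lemma 6.1.** *A triple of $G$ has at most one lift. The six points of a quadrilateral in $G$ have preimages in $Q$ which lift all four of its triples.*

*Proof.* For a triple $pqr$, (1) and (2) show that $A_r\cap\mathrm{cl}_\rho(A_pA_q)$ has at most one point. This gives uniqueness.

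Consider a quadrilateral, with lines $L_1,\dots,L_4$ in the order of the definition. Put
$$U=\bigcup_jA_{L_j},\qquad\Sigma=\sum_j\rho(A_{L_j})-\sum_p\rho(A_p),$$
where $p$ runs over the six points. Each $A_{L_j}$ is strong, so it contains $\rho(A_{L_j})-2$ edges. An edge lying in two of the lines lies in their common point, and no edge lies in three. So $U$ contains at least $\Sigma-8+6$ edges. As $d(U)=3$, we have $\rho(U)\ge\Sigma+1$.

On the other hand, build $U$ by adding the lines in the order $L_2,L_3,L_4,L_1$. The successive overlaps contain $A_x$, then $A_yA_z$, then $A_aA_bA_c$. Since $\nu(yz)=0$, submodularity gives $\rho(U)\le\Sigma+\nu(abc)$. Together with (1), this shows that $\nu(abc)=1$. By symmetry, $\nu=1$ on all four triples.

Let $X=\{b,c,x,y\}$. Supermodularity and (1) give $\nu(Xz)=\nu(Xa)=2$. Then
$$\nu(X)\ge\nu(Xz)+\nu(Xa)-\nu(Xaz)\ge1,$$
so $\nu(X)=1$ by (1). Consequently
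$$\rho(A_z/A_X)=\rho(A_z/A_bA_x)=\rho(A_z/A_cA_y)=\rho(A_z)-1.$$
By weak canonical bases, $A_z$ has this same dimension over $\mathrm{cl}_\rho(A_bA_x)\cap\mathrm{cl}_\rho(A_cA_y)$. That intersection lies in $A_{L_3}\cap A_{L_4}=A_z$, so it is a single point $\hat z$. Define the other five preimages in the same way.

It remains to check collinearity, say of $\hat c,\hat y,\hat z$. The displayed equalities show that $A_z$ is $\rho$-independent from $A_cA_y$ over $\hat z$. As $\hat c\in\mathrm{cl}_\rho(A_yA_z)$, it follows that $\hat c\in\mathrm{cl}_\rho(A_y\hat z)$. Similarly, $A_y$ is independent from $A_cA_z$ over $\hat y$, so $\hat c\in\mathrm{cl}_\rho(\hat y\hat z)$. ∎

Now let $(Q',E')$ be a second pair of the same kind, and suppose that its geometry has been identified with $G$. Write $\rho'$ for the dimension function of $Q'$, and $\pi':Q'\to G$ for the natural map.

**Proposition 6.2.** *There is a map $\alpha:Q_1'\to Q_1$ such that $\pi\alpha=\pi'$ and $\alpha(\mathrm{cl}_{\rho'}X)\subseteq\mathrm{cl}_\rho(\alpha X)$ for all $X\subseteq Q_1'$.*

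*Proof.* We treat each summand of $Q_1'$ separately. It comes from a vector space $V$, with $V_0=\{0\}$, or from a field $V=K$, with $V_0=K_0$. For $x\in V\setminus V_0$, let $[x]$ be its image in $G$. We pull $d$ back to $V$, with $V_0$ as its set of loops. By $(*)$, the map $\pi'$ is an embedding on the $\rho'$-closure of any finite $d$-independent set.

*The additive structure.* For $d$-independent $x,y$, let $T(x,y)$ be the triple $\{[x],[y],[x-y]\}$. If $x,y,z$ are $d$-independent, then
$$[x],\ [y],\ [z],\ [x-y],\ [x-z],\ [y-z]$$
form a quadrilateral. By Lemma 6.1, $T(x,y)$ has a unique lift, and the lifts of $T(x,y)$ and $T(x,z)$ have the same point above $[x]$. Comparing two choices of $y$ with a third independent one, we see that this point depends only on $x$. Call it $\alpha(x)$. It lies in $Q_1$, because $Q_0$ contains no triple.

As $T(x,y)=T(y,x)=T(x-y,-y)$, the lift of $T(x,y)$ is $\{\alpha(x),\alpha(y),\alpha(x-y)\}$. Also $T(\lambda x,\lambda y)=T(x+v,y)=T(x,y)$ for non-zero scalars $\lambda$ and $v\in V_0$, where in the field case the scalars are the elements of $K_0$. So $\alpha(\lambda x)=\alpha(x+v)=\alpha(x)$.

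Define a pregeometry on $V$ by
$$\mathrm{cl}^*(X)=V_0\cup\{x\notin V_0:\alpha(x)\in\mathrm{cl}_\rho(\alpha(X\setminus V_0))\}.$$
Then $\mathrm{cl}^*(X)\subseteq\mathrm{cl}_d(X)$. We must show that $\mathrm{cl}^*$-closed sets are subspaces, or algebraically closed subfields, respectively. This will also show that $\alpha$ is well defined on points of $Q_1'$.

First, they are subgroups. Suppose that $x-y\notin V_0$, and take $z\notin\mathrm{cl}_d(xy)$. Then $x-z$ and $y-z$ are $d$-independent and lie in $\mathrm{cl}^*(xyz)$. So their difference $x-y$ lies in $\mathrm{cl}^*(xyz)$. Since $z\notin\mathrm{cl}_d(xy)$, exchange gives $x-y\in\mathrm{cl}^*(xy)$. This finishes the vector space case.

*The multiplicative structure.* In the field case, the same argument applied to $K^\times$ gives a second map $\beta$. We show that $\beta=\alpha$.

Let $x,y$ be $d$-independent. Put $X=T(x,y)$ and $s=[x/y]$, which is a fourth point on the same line. As $X$ has a lift, $\nu(X)=1$, while $\nu(Xs)\le2$ by (1). So by (2), $A_s\cap\mathrm{cl}_\rho(A_X)$ has at most one point. Both $\beta(x/y)$ and $\beta((x-y)/y)$ belong to this set, so they are equal.

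It follows that $\beta(x)$ and $\beta(x-y)$ lie on the line through $\beta(y)$ and $\beta(x/y)$. Thus $\{\beta(x),\beta(y),\beta(x-y)\}$ is a lift of $X$, and $\beta(x)=\alpha(x)$ by uniqueness. Hence the $\mathrm{cl}^*$-closed sets are subfields containing $K_0$.

*Algebraic extensions.* Let $L$ be the $\mathrm{cl}^*$-closure of a finite set. In characteristic $p$ we have $t^p\in\mathrm{cl}^*(t)$, so exchange shows that $L$ is perfect.

Let $t$ be algebraic over $L$, with conjugates $t=t_1,\dots,t_n$. Take $z_0,\dots,z_{n-1}\in K$ which are $d$-independent over $L$, and put $u_j=\sum_lz_lt_j^l$. The Vandermonde matrix is invertible and the $t_j$ lie in $\mathrm{cl}_d(L)$. So $u_1,\dots,u_n$ are $d$-independent.

Their elementary symmetric functions $\bar s$ lie in $L(\bar z)$. They too are $d$-independent, because $\bar u$ is algebraic over $\bar s$. So $\bar s$ is a $\mathrm{cl}^*$-independent $n$-tuple in $\mathrm{cl}^*(\bar u)$, and therefore
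$$\bar u\subseteq\mathrm{cl}^*(\bar s)\subseteq\mathrm{cl}^*(L\bar z).$$
The $u_j$ are distinct, so $u_1$ generates $L(\bar z,t)$ over $L(\bar z)$. Hence $t\in\mathrm{cl}^*(L\bar z)$. As $\bar z$ is $d$-independent over $Lt$, exchange gives $t\in L$. ∎

**Theorem 6.3.** *Every isomorphism between the geometries of $(Q',E')$ and $(Q,E)$ lifts to a unique isomorphism $Q_1'\to Q_1$. This isomorphism maps summands onto summands.*

*Proof.* Take $\alpha:Q_1'\to Q_1$ from Proposition 6.2 and, by symmetry, $\alpha':Q_1\to Q_1'$. Every point of $Q_1'$ belongs to a triple $\{x,y,x-y\}$ lifting some $T(x,y)$. The image of this triple under $\alpha'\alpha$ is another lift of $T(x,y)$ to $Q'$. By Lemma 6.1, $\alpha'\alpha$ is the identity, and likewise so is $\alpha\alpha'$. Both maps preserve closure relations, so they are isomorphisms.

Uniqueness of lifts of triples also gives uniqueness of $\alpha$. Finally, two points of $Q_1$ lie in the same summand exactly when they belong to a triple. ∎

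**Theorem 6.4.** *Let $M$ and $M'$ be proper Hrushovski structures whose factors are classical. The following are equivalent.*

1. *$G(M)$ and $G(M')$ are geometrically equivalent.*
2. *$G_Z(M)\cong G_{Z'}(M')$ for all large sets $Z,Z'$ of infinite codimension.*
3. *$M$ and $M'$ have the same arity. For each characteristic $p$, they have the same number of factors geometrically equivalent to an algebraically closed field of characteristic $p$. For each division ring $F$, they have the same number of factors geometrically equivalent to an $F$-vector space.*

*If $M$ and $M'$ are strongly minimal, these conditions hold if and only if $G(M)$ and $G(M')$ are locally isomorphic.*

*Proof.* By Theorem 5.7, condition 3 implies condition 2, and in the strongly minimal case it implies local isomorphism. Each of these implies condition 1.

Assume condition 1. Localizing further, we obtain an isomorphism $G_{Z'}(M')\to G_Z(M)$, where $Z$ and $Z'$ are closed of infinite dimension and codimension. The presentations in Theorem 5.6 are of the kind considered in this section, since each sort maps onto the whole geometry. So Theorem 6.3 matches the non-free summands.

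A projective geometry of infinite dimension determines its division ring. The geometry of a field extension $K/K_0$ is not modular, and it determines the characteristic. Indeed, for extensions of algebraically closed fields of transcendence degree at least $5$, every isomorphism of geometries is induced by a field isomorphism [7, 8]. This proves the statements about factors.

By Lemma 5.1(1) with $i=0$, each point of $G_Z(M)$ has countably infinitely many preimages in $Q_0$, and similarly for $M'$. So the isomorphism $Q_1'\to Q_1$ extends to an isomorphism $Q'\to Q$ which is compatible with the projections. We now have two presentations of the same dimension function over $Q$. By Lemma 3.4, the supremum of the dimensions of their edges is the same. By (H1), these suprema are one less than the arities of $M$ and $M'$. ∎

**Remark 6.5.** A proper structure with classical factors is never geometrically equivalent to a classical structure. Its localizations are not free, by Lemma 5.3. If a localization at an infinite-dimensional closed set were a projective or field geometry, we could apply Theorem 6.3 with $E'=\emptyset$. Then $Q_1$ would be non-empty and $\pi$ would be injective on it, contrary to Lemma 5.1(1).

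By Lemmas 2.3 and 3.6, every iterated fusion of at least two algebraically closed fields, vector spaces or non-disintegrated sets from [14] is a proper Hrushovski structure with classical factors. So Theorem 6.4 gives the classification stated in the Introduction.

We have recovered the factors only when they are classical. Our methods also use that the factors are amalgamated over a pure set, so they do not cover fusions over a common vector space. We end with the corresponding question.

**Problem.** Is the local isomorphism type of the geometry independent of the collapse for fusions over a vector space, and for the strongly minimal subgroups of the collapsed coloured fields?
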